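\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lcal}{\mathcal L}
\newcommand{\mcal}{\mathcal M}
\newcommand{\fcal}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\title{Spectral independence via approximate intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the spectral independence theorem of Golsefidy,
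Mallahi-Karai and Mohammadi: if two compact real or $p$-adic groups with simple Lie
algebras are not locally isomorphic, then a random walk on their product inherits a
spectral gap from its marginals, the only obstruction being a common finite quotient.
Our bound is uniform in the random walk and linear in the gaps of the marginals.

The main ingredient is an elementary inequality for Hilbert--Schmidt norms, which
reduces the problem to finitely many irreducible representations.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu$ be a Borel probability measure on a compact group $G$. The random walk
driven by $\mu$ acts on $L^2(G)$ by the averaging operator
\[
(T_\mu f)(x)=\int_G f(g^{-1}x)\,d\mu(g).
\]
Write $\lambda(\mu)$ for the norm of $T_\mu$ on the space $L^2_0(G)$ of functions with
mean zero. When $\lambda(\mu)<1$, the walk equidistributes at an exponential rate, and
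$\mu$ is said to have a \emph{spectral gap}.

A spectral gap on a product $G_1\times G_2$ passes to both marginals. Golsefidy,
Mallahi-Karai and Mohammadi~\cite{GMM} call $G_1$ and $G_2$ \emph{spectrally
independent} when the converse holds for all symmetric measures. The purpose of this
paper is to give a simple proof of their main theorem.

\begin{thmA}\label{thm:A}
For $i=1,2$, let $G_i$ be a compact open subgroup of $\mathbb G_i(F_i)$, where $F_i$ is
$\RR$ or $\QQ_{p_i}$ and $\mathbb G_i$ is an $F_i$-almost simple group. If $G_1$ and
$G_2$ are not locally isomorphic and have no nontrivial common finite quotient, then
they are spectrally independent.
\end{thmA}

The condition on finite quotients is automatic if one of the groups is connected, as
happens when $F_i=\RR$. It is not part of the printed statement of
\cite[Theorem~A]{GMM}, but its necessity is observed immediately after that statement,
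and it does not follow from the other hypotheses; see Appendix~\ref{app}. Thus
Theorem~\ref{thm:A} covers every pair of groups in \cite[Theorem~A]{GMM} for which the
conclusion is true. Theorem~\ref{thm:main} below applies to the remaining pairs too,
and gives a uniform gap away from a fixed finite quotient.

The proof in~\cite{GMM} is an instance of the Bourgain--Gamburd method~\cite{BG}. It
uses the Littlewood--Paley theory and multiscale entropy estimates of~\cite{MMG}, a
reduction to couplings of Haar measures, and a stability theorem for partial approximate
homomorphisms, which in turn rests on results of Greenberg and {\L}ojasiewicz. None of
these is needed here: we use only linear algebra and textbook facts about compact groups.
The stability theorem, and the estimate in~\cite{GMM} that is uniform over pairs of
places, are separate results which we do not reprove. Related questions about products
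were raised by Lindenstrauss and Varj\'u \cite[\S1.4]{LV} for finite groups (see
also~\cite{GS}), and by Dodds and Furman \cite[\S8]{DF} for powers of a compact group.

We view an almost invariant vector for $G_1\times G_2$ as an approximate intertwiner
between representations of the two factors. The use of approximate intertwiners in the
study of spectral gaps goes back to Wassermann~\cite{Was} and to de la Harpe, Robertson
and Valette~\cite{HRV}. Our first step, Lemma~\ref{lem:isometry}, is a version of two
known facts about quantum expanders: see Junge and Pisier~\cite{JP} for the comparison
of dimensions, and Pisier \cite[Lemma~1.12]{Pis} for the passage to an isometry. What we
add is the use of this isometry to transport a \emph{small} subrepresentation of one
conjugation representation into the other (Proposition~\ref{prop:transfer} and
Lemma~\ref{lem:small}).

\section{Statement of results}

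From now on, each of $G_1$ and $G_2$ is a compact analytic group, over $\RR$ or over some
$\QQ_p$, whose Lie algebra is simple. The groups in Theorem~\ref{thm:A} are of this kind.
We put $G=G_1\times G_2$.

Let $X$ be a random variable with values in a compact group, and let $\mu$ be its law,
which need not be symmetric. For a subrepresentation $\mathcal H$ of the regular
representation, put
\[
\lcal(X;\mathcal H)=-\log\|T_\mu|_{\mathcal H}\|_{\op},
\qquad\text{and}\qquad \lcal(X)=-\log\lambda(\mu).
\]

\begin{theorem}\label{thm:main}
Assume that $G_1$ and $G_2$ are not locally isomorphic. There are an open normal subgroup
$N$ of $G$ and a constant $c>0$, both depending only on $G_1$ and $G_2$, with the following
property. If $0<c_0\le1$ and $X=(X_1,X_2)$ is a $G$-valued random variable with
$\min\{\lcal(X_1),\lcal(X_2)\}\ge c_0$, then
\[
\lcal\bigl(X;L^2(G)\ominus L^2(G/N)\bigr)\ge c\,c_0 .
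\]
If $G_1$ and $G_2$ have no nontrivial common finite quotient, then one can take $N=G$,
so that $\lcal(X)\ge c\,c_0$.
\end{theorem}

The last assertion contains Theorem~\ref{thm:A}. It also gives the uniform bound
$\lcal(X)\gg_{c_0,G_1,G_2}1$ of \cite[Theorem~1]{GMM}, with linear dependence on $c_0$.
For an individual random walk, the same argument works even when $G_1=G_2$.

\begin{theorem}\label{thm:general}
Let $X=(X_1,X_2)$ be a $G$-valued random variable whose law is not supported on a coset
of a proper closed subgroup of $G$. If $\lcal(X_1)>0$ and $\lcal(X_2)>0$, then
$\lcal(X)>0$.
\end{theorem}

\subsection{Outline of the argument}
Let $\sigma$ and $\pi$ be irreducible representations of different factors, with
$\dim\sigma\le\dim\pi$. Suppose that $\bar\sigma\otimes\pi$ has an almost invariant vector.

\textbf{Step 1.} The gaps of the marginals force $\dim\pi<2\dim\sigma$. They also allow us
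to replace the vector by an isometry $U:V_\sigma\to V_\pi$ which almost intertwines
$\sigma$ and $\pi$.

\textbf{Step 2.} For every irreducible $\rho\subseteq\bar\sigma\otimes\sigma$, the map
$A\mapsto UAU^*$ is an almost invariant vector in
$\bar\rho\otimes(\bar\pi\otimes\pi)$. The loss is a constant factor, whatever the
dimensions.

\textbf{Step 3.} If $\dim\sigma$ is large, then $\bar\sigma\otimes\sigma$ contains a
nontrivial $\rho$ of bounded dimension. By Steps 2 and 1, there is then an almost
invariant vector in some irreducible $\bar\rho\otimes\pi'$ of bounded dimension. There are
only finitely many such representations, and they are handled by Goursat's lemma and
compactness.

\section{Preliminaries and notation}

\subsection{Representations}
All representations are continuous and unitary. We write $V_\tau$ for the space of $\tau$,
and $\widehat H$ for the set of classes of irreducible representations of a compact group
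$H$. Representations of $G_1$ and $G_2$ are regarded as representations of $G$.

For finite-dimensional representations $\sigma$ and $\pi$ of $G$, let $\Hom(\sigma,\pi)$
be the space of \emph{all} linear maps $V_\sigma\to V_\pi$, with the action and the norm
\[
g\cdot T=\pi(g)T\sigma(g)^{-1},\qquad \|T\|=(\Tr T^*T)^{1/2}.
\]
Put $\End(\sigma)=\Hom(\sigma,\sigma)$. The irreducible representations of $G$ are the
representations $\Hom(\sigma,\pi)\simeq\bar\sigma\otimes\pi$, where $\sigma$ and $\pi$ are
irreducible representations of different factors. Since either factor may be put first,
each of them can be written in this way with $\dim\sigma\le\dim\pi$.

\subsection{Displacement}
Let $\nu$ be a probability measure on $G$, and let $K_\nu$ be the closed subgroup generated
by its support. For a representation $\tau$ of $G$ and $v\in V_\tau$, put
$\tau(\nu)=\int\tau(g)\,d\nu(g)$ and
\[
D_\nu(v)=\Bigl(\int_G\|\tau(g)v-v\|^2\,d\nu(g)\Bigr)^{1/2},
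\qquad \kappa_\nu(\tau)=\inf_{\|v\|=1}D_\nu(v).
\]
The following properties are immediate from the definitions.
\begin{enumerate}
\item[(D1)] $D_\nu$ is a seminorm, $D_\nu(v)\le2\|v\|$, and
$\kappa_\nu(\bigoplus_j\tau_j)=\inf_j\kappa_\nu(\tau_j)$.
\item[(D2)] If $\dim\tau<\infty$, then $\kappa_\nu(\tau)^2$ is the least eigenvalue of
$2I-\tau(\nu)-\tau(\nu)^*$. It is a weak-$*$ continuous function of $\nu$, and it vanishes
exactly when $K_\nu$ fixes a nonzero vector of $V_\tau$.
\end{enumerate}

Let $\mcal$ be the set of probability measures $\nu$ on $G$ such that $\kappa_\nu(\pi)\ge1$
for every nontrivial irreducible representation $\pi$ of $G_1$ or of $G_2$. By (D2),
$\mcal$ is weak-$*$ compact. If $\pi$ is an irreducible representation of one factor, then
by Schur's lemma the orthogonal complement of $I$ in $\End(\pi)$ is a sum of nontrivial
irreducible representations of that factor. Hence
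\begin{equation}\label{eq:poincare}
\dist(A,\CC I)\le D_\nu(A)\qquad\text{for all $\nu\in\mcal$ and $A\in\End(\pi)$.}
\end{equation}
The next lemma allows us to work only with measures in $\mcal$.

\begin{lem}\label{lem:power}
Let $X=(X_1,X_2)$ have law $\mu$, and suppose that $\min\{\lcal(X_1),\lcal(X_2)\}\ge c_0$,
where $0<c_0\le 1$. Let $\check\mu$ be the law of $X^{-1}$, let $n=\lceil1/c_0\rceil$, and
let $\nu$ be the $n$-th convolution power of $\check\mu*\mu$. Then $\nu\in\mcal$, and
\[
-\log\|\tau(\mu)\|_{\op}\ge \tfrac18\,c_0\,\kappa_\nu(\tau)^2
\qquad\text{for all $\tau\in\widehat G$.}
\]
\end{lem}

\begin{proof}
Since $\tau(\nu)=(\tau(\mu)^*\tau(\mu))^n$, property (D2) gives
$\|\tau(\mu)\|_{\op}^{2n}=1-\kappa_\nu(\tau)^2/2$. If $\tau$ is a nontrivial irreducible
representation of one factor, the left side is at most $e^{-2}<1/2$. So $\nu\in\mcal$.
For any $\tau$, the right side is at most $\exp(-\kappa_\nu(\tau)^2/2)$. Take logarithms
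and use $n\le2/c_0$.
\end{proof}

\subsection{The absolute value of an operator}
Put $|T|=(T^*T)^{1/2}$. We need an inequality of Araki and Yamagami~\cite{AY}, and we
include a standard proof.

\begin{lem}\label{lem:AY}
If $S,T:V\to W$ are linear maps between finite-dimensional Hilbert spaces, then
$\bigl\||S|-|T|\bigr\|\le\sqrt2\,\|S-T\|$.
\end{lem}

\begin{proof}
For Hermitian operators with spectral decompositions $A=\sum a_jP_j$ and $B=\sum b_kQ_k$,
\[
\bigl\||A|-|B|\bigr\|^2=\sum_{j,k}(|a_j|-|b_k|)^2\|P_jQ_k\|^2
\le\sum_{j,k}(a_j-b_k)^2\|P_jQ_k\|^2=\|A-B\|^2.
\]
Apply this to $A=\left(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. Here
$|A|=|S|\oplus|S^*|$, $|B|=|T|\oplus|T^*|$, and $\|A-B\|^2=2\|S-T\|^2$.
\end{proof}

\subsection{Analytic groups}
Let $H$ be $G_1$ or $G_2$. We use the following standard facts; see \cite{DDMS,SerreLie}
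for the Lie theory, and \cite[\S8.5]{SerreRep} for representations of $p$-groups.
\begin{enumerate}
\item[(G1)] A closed normal subgroup of $H$ is finite or open. Indeed, it is an analytic
subgroup whose Lie algebra is an ideal.
\item[(G2)] If $H$ is $p$-adic, then it is profinite and has an open normal pro-$p$
subgroup. If $P$ is an open subgroup of $H$, then so are $\overline{[P,P]}$ and, for every
$m\ge1$, the subgroup $P^m$ generated by the $m$-th powers. This is because the Lie algebra
is perfect, and $x\mapsto x^m$ has invertible derivative at $1$.
\item[(G3)] An irreducible representation of a pro-$p$ group factors through a finite
$p$-group, and is therefore induced from a one-dimensional representation of an open
subgroup.
\end{enumerate}

\section{Approximate intertwiners}

In this section we fix $\nu\in\mcal$ and drop it from the notation. We also fix irreducible
representations $\sigma$ and $\pi$ of different factors with $\dim\sigma\le\dim\pi$, and put
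\[
d=\dim\sigma,\qquad \vare=\kappa\bigl(\Hom(\sigma,\pi)\bigr).
\]
An \emph{isometry} is a linear map $U:V_\sigma\to V_\pi$ with $U^*U=I$.

\begin{lem}\label{lem:isometry}
In the above setting:
\begin{enumerate}
\item If $\dim\pi\ge2d$, then $\vare\ge1/2$.
\item There is an isometry $U\in\Hom(\sigma,\pi)$ with $D(U)\le5\vare\sqrt d$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $T\in\Hom(\sigma,\pi)$ with $\|T\|=1$ and $D(T)=\vare$. Then $|T|\in\End(\sigma)$ and
$|T^*|\in\End(\pi)$ are unit vectors. Since $g\cdot|T|=|g\cdot T|$, Lemma~\ref{lem:AY} gives
$D(|T|)\le\sqrt2\,\vare$, and likewise $D(|T^*|)\le\sqrt2\,\vare$. By~\eqref{eq:poincare},
\begin{equation}\label{eq:scalar}
\dist(|T|,\CC I)^2\le2\vare^2\qquad\text{and}\qquad \dist(|T^*|,\CC I)^2\le2\vare^2.
\end{equation}

The rank of $|T^*|$ is at most $d$, so $(\Tr|T^*|)^2\le d$ by the Cauchy--Schwarz
inequality. Part~(1) follows, because
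\[
2\vare^2\ge\dist(|T^*|,\CC I)^2=1-\frac{(\Tr|T^*|)^2}{\dim\pi}\ge1-\frac d{\dim\pi}.
\]

For part~(2), let $t\in[0,1]$ be the inner product of the unit vectors $|T|$ and
$I/\sqrt d$. By~\eqref{eq:scalar},
\[
\bigl\||T|-I/\sqrt d\,\bigr\|^2=2(1-t)\le2(1-t^2)=2\dist(|T|,\CC I)^2\le4\vare^2.
\]
As $d\le\dim\pi$, there is a polar decomposition $T=U|T|$ in which $U$ is an isometry. Then
$\|T-U/\sqrt d\|\le2\vare$, and (D1) gives $D(U/\sqrt d)\le D(T)+4\vare=5\vare$.
\end{proof}

The following inequality is the heart of the proof.

\begin{proposition}\label{prop:transfer}
For every irreducible subrepresentation $\rho$ of $\End(\sigma)$, there is an irreducible
subrepresentation $\pi'$ of $\End(\pi)$ such that
\[
\kappa\bigl(\Hom(\rho,\pi')\bigr)\le10\,\kappa\bigl(\Hom(\sigma,\pi)\bigr).
\]
\end{proposition}

\begin{proof}
Let $A_1,\dots,A_s$ be an orthonormal basis of $V_\rho\subseteq\End(\sigma)$. The operators
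$\sum A_jA_j^*$ and $\sum A_j^*A_j$ do not depend on the choice of this basis, so they are
$G$-invariant. They have trace $s$, so by Schur's lemma both equal $(s/d)I$. Consequently,
\begin{equation}\label{eq:schur}
\sum_j\|BA_j\|^2=\sum_j\|A_jB^*\|^2=\frac sd\,\|B\|^2
\qquad\text{for all $B\in\Hom(\sigma,\pi)$.}
\end{equation}

For an isometry $U$, define $\Phi_U\in\Hom(\rho,\End(\pi))$ by $\Phi_U(A)=UAU^*$. Then
$g\cdot U$ is again an isometry, and
\[
g\cdot\Phi_U=\Phi_{g\cdot U},\qquad \|\Phi_U\|^2=\sum_j\|UA_jU^*\|^2=s.
\]
If $U_1$ is another isometry and $B=U_1-U$, then
\[
\Phi_{U_1}(A_j)-\Phi_U(A_j)=BA_jU_1^*+UA_jB^*.
\]
The two terms on the right have norms $\|BA_j\|$ and $\|A_jB^*\|$. Hence~\eqref{eq:schur}
and the triangle inequality give
\[
\|\Phi_{U_1}-\Phi_U\|\le2\sqrt{s/d}\;\|U_1-U\|.
\]
Now take $U$ from Lemma~\ref{lem:isometry}(2) and $U_1=g\cdot U$. Squaring and integrating
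over $g$, we obtain
\[
D(\Phi_U)\le2\sqrt{s/d}\;D(U)\le10\vare\sqrt s=10\vare\,\|\Phi_U\|.
\]
Thus $\kappa(\Hom(\rho,\End(\pi)))\le10\vare$. Decompose $\End(\pi)$ into irreducible
representations and apply (D1).
\end{proof}

\section{Representations of small dimension}

Let $H$ be $G_1$ or $G_2$. In the real case, $H^\circ$ denotes its identity component. We
need two properties of $\widehat H$, the first of which is well known.

\begin{lem}\label{lem:finite}
For every $d$, only finitely many $\sigma\in\widehat H$ satisfy $\dim\sigma\le d$.
\end{lem}

\begin{proof}
In the real case, this holds for $H^\circ$ by Weyl's dimension formula. It follows for $H$
by Frobenius reciprocity, since $[H:H^\circ]<\infty$.

In the $p$-adic case, fix an open normal pro-$p$ subgroup $P$, and put $Q=P^{d!}$. Suppose
that $\dim\sigma\le d$. By (G3), $\sigma(P)$ consists of monomial matrices in a suitable
basis, so $\sigma(Q)$ consists of diagonal matrices. Thus $\sigma$ factors through
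$H/\overline{[Q,Q]}$, which is finite by (G2).
\end{proof}

\begin{lem}\label{lem:small}
Let $P$ be an open normal subgroup of $H$. The following holds for all sufficiently large
$r$. If $\sigma\in\widehat H$ and $\dim\sigma>r$, then $\End(\sigma)$ has an irreducible
subrepresentation $\rho$ which is nontrivial on $P$ and satisfies $\dim\rho\le r$.
\end{lem}

\begin{proof}
It suffices to find a subrepresentation $W\subseteq\End(\sigma)$ on which $P$ acts
nontrivially, and all of whose irreducible constituents have dimension at most $r$.

In the real case, let $r\ge\max\{[H:H^\circ],\dim H\}$. Then $\sigma$ is nontrivial on
$H^\circ$, so its differential embeds the simple Lie algebra of $H$ in $\End(\sigma)$,
equivariantly for the adjoint action. Let $W$ be the complex span of the image. Then
$\dim W\le r$, and $H^\circ\subseteq P$ acts nontrivially on $W$.

In the $p$-adic case, we may shrink $P$ and assume that it is pro-$p$. Let $r\ge[H:P^p]$,
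and let $W$ be the space of $P^p$-fixed vectors in $\End(\sigma)$. This is a representation
of the group $H/P^p$, so its irreducible constituents have dimension at most $r$. It remains
to see that $P$ acts nontrivially on $W$.

Let $V\subseteq V_\sigma$ be an irreducible $P$-subrepresentation. Its $H$-translates span
$V_\sigma$, and there are at most $[H:P]\le r$ of them, so $\dim V>1$. By (G3), $V$ is
induced from a proper open subgroup of $P$, and hence from a maximal one, say $L$. In
particular, $V$ has an $L$-invariant subspace $V'$ with $0\ne V'\ne V$. Since $P$ is
pro-$p$, the subgroup $L$ is normal of index $p$, and so contains $P^p$. The orthogonal
projection of $V_\sigma$ onto $V'$ therefore lies in $W$. It is not fixed by $P$, because
$V$ is irreducible.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

For a subgroup $N$ of $G$, let $\widehat G_N$ be the set of those $\tau\in\widehat G$ which
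are nontrivial on $N$. We first combine the results of the last two sections.

\begin{proposition}\label{prop:test}
Let $N=N_1\times N_2$, where $N_i$ is an open normal subgroup of $G_i$. There is a continuous
function $\phi_N:\mcal\to[0,1/2]$, positive at every $\nu$ with $K_\nu\supseteq N$, such that
\[
\kappa_\nu(\tau)\ge\tfrac1{10}\,\phi_N(\nu)
\qquad\text{for all $\nu\in\mcal$ and $\tau\in\widehat G_N$.}
\]
\end{proposition}

\begin{proof}
Choose $r$ so that Lemma~\ref{lem:small} holds for both $(G_1,N_1)$ and $(G_2,N_2)$. By
Lemma~\ref{lem:finite}, the set $\fcal=\{\tau\in\widehat G_N:\dim\tau\le2r^2\}$ is finite. Put
\[
\phi_N(\nu)=\min\bigl(\{1/2\}\cup\{\kappa_\nu(\tau):\tau\in\fcal\}\bigr).
\]
As $N$ is normal, no $\tau\in\widehat G_N$ has a nonzero $N$-fixed vector. So (D2) shows
that $\phi_N$ is continuous, and that $\phi_N(\nu)>0$ when $K_\nu\supseteq N$.

Let $\sigma$ and $\pi$ be irreducible representations of different factors. We claim that
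\begin{equation}\label{eq:small-case}
\kappa_\nu\bigl(\Hom(\sigma,\pi)\bigr)\ge\phi_N(\nu)
\qquad\text{if $\Hom(\sigma,\pi)\in\widehat G_N$ and $\dim\sigma\le r$.}
\end{equation}
Indeed, either $\dim\pi\ge2r$ and Lemma~\ref{lem:isometry}(1) applies, or
$\Hom(\sigma,\pi)\in\fcal$.

It remains to treat $\tau=\Hom(\sigma,\pi)$ with $r<\dim\sigma\le\dim\pi$. Say that $\sigma$
is a representation of $G_i$. By Lemma~\ref{lem:small}, there is an irreducible
$\rho\subseteq\End(\sigma)$ which is nontrivial on $N_i$ and has $\dim\rho\le r$. Let $\pi'$
be given by Proposition~\ref{prop:transfer}. As $\pi'$ is a representation of the other
factor, $\Hom(\rho,\pi')\in\widehat G_N$. Hence, by~\eqref{eq:small-case},
\[
10\,\kappa_\nu(\tau)\ge\kappa_\nu\bigl(\Hom(\rho,\pi')\bigr)\ge\phi_N(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The groups $K_\nu$.} Let $\nu\in\mcal$. By the Peter--Weyl theorem and (D1), $K_\nu$
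fixes no nonzero vector of $L^2_0(G_i)$. So $K_\nu$ projects onto $G_i$ for $i=1,2$. By
Goursat's lemma, $N_i=K_\nu\cap G_i$ is a closed normal subgroup of $G_i$, and there are
isomorphisms of compact groups
\[
G_1/N_1\simeq K_\nu/(N_1\times N_2)\simeq G_2/N_2 .
\]
If $N_1$ and $N_2$ were both finite, then $G_1$ and $G_2$ would be locally isomorphic. So by
(G1) one of them is open. The common quotient is then finite, and both are open. Thus
$K_\nu$ contains the open normal subgroup $N_\nu=N_1\times N_2$, and $\phi_{N_\nu}(\nu)>0$.
If $G_1$ and $G_2$ have no nontrivial common finite quotient, then $N_\nu=G$.

\medskip\noindent
\textbf{Compactness.} The open sets $\{\phi_{N_\nu}>0\}$, for $\nu\in\mcal$, cover the compact
space $\mcal$. Choose a finite subcover, indexed by $\nu_1,\dots,\nu_k$. The continuous
function $\max_j\phi_{N_{\nu_j}}$ is positive on $\mcal$, so it is at least $10\delta$ for
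some $\delta>0$. Put $N=\bigcap_jN_{\nu_j}$. Then $N$ and $\delta$ depend only on $G_1$ and
$G_2$, and $N=G$ if there is no nontrivial common finite quotient. A representation which is
nontrivial on $N$ is nontrivial on every $N_{\nu_j}$, so Proposition~\ref{prop:test} gives
\begin{equation}\label{eq:uniform}
\kappa_\nu(\tau)\ge\delta\qquad\text{for all $\nu\in\mcal$ and $\tau\in\widehat G_N$.}
\end{equation}

\medskip\noindent
\textbf{Conclusion.} Let $\mu$ be the law of $X$. By Lemma~\ref{lem:power}
and~\eqref{eq:uniform}, we have $-\log\|\tau(\mu)\|_{\op}\ge c_0\delta^2/8$ for all
$\tau\in\widehat G_N$. These are exactly the irreducible constituents of
$L^2(G)\ominus L^2(G/N)$. The theorem follows with $c=\delta^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S$ be the support of the law of $X$, and put $c_0=\min\{1,\lcal(X_1),\lcal(X_2)\}$. Let
$\nu\in\mcal$ be as in Lemma~\ref{lem:power}. Its support contains $S^{-1}S$, so $S$ lies in
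a coset of $K_\nu$. By hypothesis $K_\nu=G$. Proposition~\ref{prop:test} with $N=G$, together
with Lemma~\ref{lem:power}, now gives $\lcal(X)\ge c_0\,\phi_G(\nu)^2/800>0$.
\end{proof}

\appendix

\section{The case of a common finite quotient}\label{app}

We show that one cannot always take $N=G$ in Theorem~\ref{thm:main}, using the fibre product
described in \cite[\S1]{GMM}. Let $G_1$ and $G_2$ be the kernels of reduction modulo $p$ in
$\SL_2(\ZZ_p)$ and $\SL_3(\ZZ_p)$, respectively. They have different dimensions, so they are
not locally isomorphic. The formula $\chi_i(g)=p^{-1}g_{12}\bmod p$ defines a continuous
homomorphism of $G_i$ onto $\ZZ/p\ZZ$. The subgroup
\[
K=\{(g,h)\in G_1\times G_2:\chi_1(g)=\chi_2(h)\}
\]
has index $p$ and projects onto both factors. Its Haar probability measure $m_K$ is symmetric,
and its marginals are the Haar measures of $G_1$ and $G_2$, for which $\lambda=0$. However,
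$T_{m_K}$ fixes the indicator function of $K$, so $\lambda(m_K)=1$. Thus $G_1$ and $G_2$ are
not spectrally independent.

Assuming that the support generates $G$ does not restore a uniform bound on all of $L^2_0(G)$.
Indeed, for $0<t<1$ the measure $(1-t)m_K+t\,m_G$ has full support and the same marginals,
while its norm on $L^2_0(G)$ is $1-t$. Both arguments apply to any pair of groups with a
nontrivial common finite quotient.

\begin{thebibliography}{99}

\bibitem{AY} H.~Araki and S.~Yamagami, \emph{An inequality for Hilbert--Schmidt norm},
Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{BG} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated
subgroups of $\mathrm{SU}(2)$}, Invent. Math. \textbf{171} (2008), 83--121.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$
groups}, 2nd ed., Cambridge University Press, 1999.

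\bibitem{DF} S.~Dodds and A.~Furman, \emph{Quotients of Poisson boundaries, entropy, and
spectral gap}, arXiv:2504.09926.

\bibitem{GMM} A.~S. Golsefidy, K.~Mallahi-Karai and A.~Mohammadi, \emph{Spectral
independence}, arXiv:2404.10873.

\bibitem{GS} A.~S. Golsefidy and S.~Srinivas, \emph{Random walks on direct products of
groups}, J. Eur. Math. Soc.

\bibitem{HRV} P.~de la Harpe, A.~G. Robertson and A.~Valette, \emph{On the spectrum of the sum
of generators for a finitely generated group}, Israel J. Math. \textbf{81} (1993), 65--96.

\bibitem{JP} M.~Junge and G.~Pisier, \emph{Bilinear forms on exact operator spaces and
$B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995), 329--363.

\bibitem{LV} E.~Lindenstrauss and P.~P. Varj\'u, \emph{Spectral gap in the group of affine
transformations over prime fields}, arXiv:1409.3564.

\bibitem{MMG} K.~Mallahi-Karai, A.~Mohammadi and A.~Salehi Golsefidy, \emph{Locally random
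groups}, arXiv:2008.13645.

\bibitem{Pis} G.~Pisier, \emph{Quantum expanders and geometry of operator spaces},
J. Eur. Math. Soc. \textbf{16} (2014), 1183--1219; arXiv:1209.2059.

\bibitem{SerreLie} J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in
Mathematics 1500, Springer, 1992.

\bibitem{SerreRep} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts
in Mathematics 42, Springer, 1977.

\bibitem{Was} S.~Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's
property $T$}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
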